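\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\length}{\mathrm{length}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Self-Intersections of Shortest Closed Geodesics in Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the theorem of Calabi--Cao on the simplicity of shortest closed geodesics is false in every dimension $n\geq 3$. Specifically, we construct a smooth metric on $S^n$ with positive curvature operator whose shortest closed geodesic is unique and is a figure eight. The main step is a perturbation of a spherical orbifold in which every short closed geodesic is forced to come close to crossing itself.
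\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed geodesic is \emph{simple} if it is an embedded circle. The study of simple closed geodesics on convex surfaces goes back to Poincar\'e \cite{Poincare}, and the theorem of Lusternik--Schnirelmann \cite{LS,Grayson} provides three of them on every Riemannian two-sphere. The shortest closed geodesic need not be among them: on a three-legged starfish it is a figure eight. Calabi--Cao proved that a sign condition on the curvature rules out this behavior.

\begin{theorem}[{\cite[Theorem D]{CC}}]\label{thm:CC}
If $g$ is a smooth metric of nonnegative curvature on $S^2$, then every shortest closed geodesic of $g$ is simple.
\end{theorem}

Much less is known in higher dimensions, where the existence of embedded closed geodesics on spheres is the subject of one of Yau's problems \cite{Yau}. We address the following question.

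\begin{question}\label{q:main}
Let $g$ be a metric of positive sectional curvature on $S^n$, $n\geq 3$. Is the shortest closed geodesic of $g$ simple?
\end{question}

The answer is known to be positive in two situations. If $\frac14<K\leq 1$, then a self-intersecting closed geodesic has length at least $4\pi$ by Klingenberg's injectivity radius estimate, while min-max produces a closed geodesic of length less than $4\pi$ (see \cite{BTZ}). Moreover, Rademacher \cite{Rad} proved that for a generic metric in dimension $n\geq 3$, all prime closed geodesics are simple.

On the other hand, the instability of closed geodesics on positively curved two-spheres does not persist in higher dimensions. Ziller \cite{Ziller} found a stable closed geodesic on a positively curved $S^3$. Cheng \cite{Cheng} constructed convex hypersurfaces with stable simple closed geodesics in all odd dimensions $n\geq 3$, and with stable geodesic nets shaped like a figure eight in all dimensions $n\geq 3$. Cheng's nets are not closed geodesics, so these examples leave Question \ref{q:main} open.

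\subsection{Main results}
We answer Question \ref{q:main} in the negative. We call a closed geodesic a \emph{figure eight} if it is injective except for one double point, at which its two tangent lines are distinct.

\begin{theorem}\label{thm:main}
For every $n\geq 3$, there is a smooth metric on $S^n$ with positive curvature operator whose shortest closed geodesic is unique up to parametrization and is a figure eight.
\end{theorem}

In particular, these metrics have positive sectional curvature, so Theorem \ref{thm:CC} holds only in dimension two. By \cite{Rad}, the conclusion of Theorem \ref{thm:main} cannot hold on an open set of metrics. We locate our example within a one-parameter family using the intermediate value theorem.

The case $n\geq 4$ follows from the case $n=3$ and an extension result.

\begin{theorem}\label{thm:extension}
Let $\hat g$ be a metric of positive sectional curvature on $S^3$, let $n\geq 4$, and let $L>0$. For all sufficiently small $\eps>0$, there is a metric on $S^n$ with positive curvature operator and a totally geodesic copy of $(S^3,\eps^2\hat g)$ which contains every closed geodesic of length at most $\eps L$.
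\end{theorem}

We remark that our metrics are constructed intrinsically. We do not know whether Theorem \ref{thm:main} holds for convex hypersurfaces of $\R^{n+1}$, and we make no claim about the existence of longer simple closed geodesics.

\subsection{Main ideas}
The difficulty is that cutting and rejoining a closed geodesic at a crossing produces shorter curves, and we must ensure that these do not lead to a shorter closed geodesic. We therefore work at a length far below the scale of the manifold, where no closed geodesic is forced to exist.

We start from a quotient of the round $S^3$ by a large dihedral group. Its singular set consists of two circles with cone angle $\pi$, which are joined by two short segments that we call \emph{tunnels}. After smoothing, a short closed geodesic must run along a tunnel, turn around one singular circle, run back, and turn around the other. The two circles are skew, so the second variation along a tunnel is positive definite. The use of cone angle $\pi$ to twist parallel transport also appears in \cite{Cheng}.

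We then perturb the metric at a small scale $\lambda$, in three ways.
\begin{enumerate}
\item We adjust the two cone angles so that, with no further changes, there is no short closed geodesic at all.
\item We add a thin line of positive curvature across one tunnel. If the two strands of a geodesic pass on opposite sides of this line, they are bent toward each other, and the geodesic can close up.
\item We add a second, much stronger line of positive curvature. Its pull is what holds the geodesic around the first line. It can do so only if the two strands pass it at almost the same height, and we arrange that this forces them to almost meet.
\end{enumerate}
As $\lambda\to 0$, the short closed geodesics are governed by a piecewise linear boundary value problem, which we analyze by hand.

\subsection{Paper organization}
\begin{itemize}
\item In \S\ref{sec:background}, we collect the results and curvature formulas that we use.
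\item In \S\ref{sec:model}, we study the model boundary value problem.
\item In \S\ref{sec:metrics}, we construct a family of positively curved metrics on $S^3$.
\item In \S\ref{sec:short}, we analyze their short closed geodesics and prove Theorem \ref{thm:main} for $n=3$.
\item In \S\ref{sec:higher}, we prove Theorem \ref{thm:extension} and complete the proof of Theorem \ref{thm:main}.
\end{itemize}

\section{Background}\label{sec:background}

All geodesics are nonconstant and have unit speed. In dimension three, positive sectional curvature is equivalent to positive curvature operator. We use two classical results.

\begin{theorem}[\cite{Ham82,Ham86}]\label{thm:hamilton}
On a closed three-manifold, the normalized Ricci flow of a metric of positive sectional curvature preserves this condition and converges smoothly to a metric of constant positive curvature.
\end{theorem}

\begin{theorem}[\cite{Armstrong}]\label{thm:armstrong}
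If a finite group of isometries of $S^3$ is generated by elements which have fixed points, then its orbit space is simply connected.
\end{theorem}

We also recall three standard formulas (see \cite{Petersen}).
\begin{itemize}
\item[(C1)] The curvature operator of $dr^2+\varphi(r)^2d\alpha^2+\psi(r)^2d\tau^2$ has eigenvalues $-\varphi''/\varphi$, $-\psi''/\psi$, and $-\varphi'\psi'/(\varphi\psi)$.
\item[(C2)] Let $A$ be the shape operator of the level sets in $dr^2+g_r$. The curvature operator has radial block $-\partial_rA-A^2$ and tangential block $\mathcal R^{g_r}-A\wedge A$. The off-diagonal block is the Codazzi tensor of $A$.
\item[(C3)] The curvature operator of a warped product $g_B+\psi^2g_{S^k}$ is block diagonal, with blocks given by $\mathcal R^{g_B}$, $-\Hess\psi/\psi$, and $(1-|\nabla\psi|^2)/\psi^2$.
\end{itemize}

\section{The model problem}\label{sec:model}

In this section, we study the system that will describe the two strands of a short closed geodesic. The result that we need later is Proposition \ref{prop:model}.

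\subsection{Notation and terminology}
Given $\theta\in(0,\pi/2)$ and a small $p\in\R$, we set
\[
n_0=(1,0),\qquad n_1=(\cos\theta,\sin\theta),\qquad \kappa_0=3+p,\qquad \kappa_1=-2\sqrt{26}.
\]
For a pair $y=(y_1,y_2)$ of maps $[0,4]\to\R^2$, we write
\[
m=\tfrac12(y_1+y_2),\qquad J=\tfrac12(y_1-y_2)=(J_u,J_v).
\]
The \emph{transpose} of $y$ is $(y_2,y_1)$. We refer to $x=0$ as end $0$ and to $x=4$ as end $1$, and we let $\partial$ denote the inward derivative at either end.

\begin{definition}\label{def:ends}
The pair $y$ satisfies the \emph{end conditions} if the following hold at end $j$ for $j=0,1$.
\begin{itemize}
\item[(E1)] $m\perp n_j$, $\partial m\in\R n_j$, and $J=b_jn_j$ for some $b_j\in\R$.
\item[(E2)] The number $a_j=\partial J\cdot n_j$ satisfies $a_j=\kappa_j\sgn b_j$ if $b_j\neq0$, and $|a_j|\geq\kappa_j$ if $b_j=0$.
\end{itemize}
\end{definition}

These conditions are closed under limits, and they imply $a_jb_j=\kappa_j|b_j|$. Given $\ell\geq0$ and a potential $V(x,y)$, a \emph{solution} is a pair satisfying the end conditions and
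\begin{equation}\label{eq:ode}
y_i''=-\ell^2y_i+\nabla_yV(x,y_i),\qquad i=1,2.
\end{equation}
Its \emph{action} is
\begin{equation}\label{eq:action}
\cA(y)=\sum_{i=1}^2\int_0^4\Big(\tfrac12|y_i'|^2-\tfrac12\ell^2|y_i|^2+V(x,y_i)\Big)dx+2\kappa_0|b_0|+2\kappa_1|b_1|.
\end{equation}

We always take $\theta$ near $\theta_*=\arctan5$. Since $n_0$ and $n_1$ are not parallel, (E1) gives
\begin{equation}\label{eq:poincare}
\|m\|_\infty\leq C\|m'\|_{L^2},\qquad \|J\|_\infty\leq C\|J'\|_{L^2}.
\end{equation}
Hence, for small $\ell$, the quadratic part of $\cA$ is positive definite.

\subsection{The ideal problem}
In this subsection, we take $\theta=\theta_*$ and $\ell=p=0$, so that $n_1=(1,5)/\sqrt{26}$. We let $\delta_\xi$ denote the Dirac mass at $x=\xi$, and we set
\[
F=(5,30),\qquad G_*=(13,5).
\]
Let $J^*$ be the continuous map which is affine on $[0,1]$ and on $[1,4]$, with
\[
J^*(0)=(1,0),\qquad J^*(1)=(4,20),\qquad J^*(4)=(-2,-10).
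\]
Then $(J^*)''=-F\delta_1$, the end conditions on $J$ hold, and $J^*(3)=0$.

\begin{lemma}\label{lem:difference}
Suppose $J''=-tF\delta_1$ for some $t\in[-1,1]$, and $J$ satisfies its end conditions. Then:
\begin{enumerate}
\item $t\neq0$;
\item if $G_*\cdot J(3)=0$, then $(t,J)=\pm(1,J^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J(0)=(b,0)$, $J_u'(0)=a$, $J(4)=\omega(1,5)$, and $D=J'(4)\cdot(1,5)$. The slope of $J$ on $[1,4]$ is $\big(a-5t,\frac14(5\omega-30t)\big)$, and we find
\begin{equation}\label{eq:linear}
\begin{aligned}
\omega&=b+4a-15t,\\
4D&=4a+25\omega-170t,\\
4\,G_*\cdot J(3)&=127\omega-52a+410t.
\end{aligned}
\end{equation}
At end $0$, (E2) gives $|a|\geq3$ and $ab\geq0$, with $|a|=3$ if $b\neq0$. At end $1$, it gives $D=52\sgn\omega$ if $\omega\neq0$.

If $t=0$, then $\omega$ has the sign of $a$ and $|\omega|\geq12$. Thus $|4D|\geq312>208$, a contradiction.

For (2), we may assume $t>0$ after replacing $J$ by $-J$. If $\omega=0$, then $a=\frac{205}{26}t>0$ and $b=15t-4a<0$, a contradiction. Hence $\sigma=\sgn\omega$ is nonzero, and solving \eqref{eq:linear} gives
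\[
113\omega=676\sigma+450t,\qquad 113a=1651\sigma+1990t,\qquad 113b=-5928\sigma-5815t.
\]
If $\sigma=1$, then $a>0>b$, which is again impossible. If $\sigma=-1$, then $b>0$ because $t\leq1$. Therefore $a=3$, which forces $t=1$, $b=1$, and $\omega=-2$.
\end{proof}

We now choose a potential that enforces the hypothesis of Lemma \ref{lem:difference}(2). For small $\mu>0$, let
\[
G=(13,5+\mu),\qquad\Lambda=\mu^{-2}.
\]
Let $m_F$ and $m_G$ solve $m''=-F\delta_1$ and $m''=-G\delta_3$, respectively, with the end conditions on $m$. Let $Z$ solve $Z''=-G\delta_3$ with $Z\in\R n_j$ and $Z'\perp n_j$ at end $j$. We have
\[
m_F(0)=\big(0,\tfrac{469}5\big),\qquad m_F(1)=\big(-1,\tfrac{469}{5}\big),\qquad m_F(3)=\big(-13,\tfrac{169}5\big),
\]
and for $\mu=0$,
\[
m_G(0)=(0,-2),\quad m_G(3)=(36,-2),\quad Z(0)=\big(\tfrac{452}{25},0\big),\quad Z(3)=\big(\tfrac{452}{25},\tfrac{114}5\big).
\]
It follows that
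\begin{equation}\label{eq:constants}
\begin{aligned}
k&:=G\cdot m_F(3)=F\cdot m_G(1)=\tfrac{169}{5}\mu,\\
M&:=G\cdot m_G(3)=458+O(\mu),\\
N&:=G\cdot Z(3)=\tfrac{8726}{25}+O(\mu).
\end{aligned}
\end{equation}
The two expressions for $k$ agree because both equal $\int m_F'\cdot m_G'$. The essential features are that $k$ is small but nonzero, and that $N<350<M$.

Define
\[
m^*=m_F+2\Lambda m_G,\qquad y^*=(m^*+J^*,\,m^*-J^*),
\]
\[
c=F\cdot m^*(1),\qquad c'=G\cdot m^*(3)-\mu.
\]
The \emph{ideal potential} is
\[
V_0(x,y)=-2\delta_1(x)(F\cdot y-c)_+-2\Lambda\delta_3(x)(G\cdot y-c')_+.
\]
For this potential, \eqref{eq:ode} means that
\begin{equation}\label{eq:ideal}
y_i''=-2t_iF\delta_1-2\Lambda s_iG\delta_3,\qquad t_i,s_i\in[0,1],
\end{equation}
where $t_i=1$ if $F\cdot y_i(1)>c$ and $t_i=0$ if $F\cdot y_i(1)<c$. Likewise, $s_i=1$ if $G\cdot y_i(3)>c'$ and $s_i=0$ if $G\cdot y_i(3)<c'$. Since
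\begin{equation}\label{eq:strict}
F\cdot y_1^*(1)-c=620,\qquad F\cdot y_2^*(1)-c=-620,\qquad G\cdot y_i^*(3)-c'=\mu,
\end{equation}
the pair $y^*$ is a solution, with $(t_1,t_2,s_1,s_2)=(1,0,1,1)$.

\begin{proposition}\label{prop:ideal}
For $\mu$ sufficiently small, every solution $y$ of the ideal problem has $b_0b_1\neq0$. Moreover, $\cA(y)>\cA(y^*)$ unless $y$ is $y^*$ or its transpose.
\end{proposition}

\begin{proof}
All implicit constants in this proof are independent of $\mu$ and $y$. Set
\[
t=t_1-t_2,\qquad\bar t=t_1+t_2-1,\qquad s=\Lambda(s_1-s_2),\qquad\bar s=\Lambda(2-s_1-s_2),
\]
so that $|\bar t|\leq1-|t|$ and $|s|\leq\bar s$. Then
\[
m=m^*+\bar t\,m_F-\bar s\,m_G,\qquad J''=-tF\delta_1-sG\delta_3.
\]
With the upper sign for $i=1$ and the lower sign for $i=2$, we obtain
\begin{align}
F\cdot y_i(1)-c&=\bar t\,F\cdot m_F(1)-\bar sk\pm F\cdot J(1),\label{eq:first}\\
G\cdot y_i(3)-c'&=\mu+\bar tk-\bar sM\pm G\cdot J(3).\label{eq:second}
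\end{align}

\emph{A bound on $J$.} Integration by parts gives $G\cdot J(3)=\int Z'\cdot J'$ and $\|Z'\|_{L^2}^2=N$, as well as
\[
\|J'\|_{L^2}^2=tF\cdot J(1)+sG\cdot J(3)-\kappa_0|b_0|-\kappa_1|b_1|.
\]
By Cauchy--Schwarz and \eqref{eq:poincare},
\begin{equation}\label{eq:Jbound}
\|J'\|_{L^2}\leq\sqrt N|s|+O(1),\qquad|G\cdot J(3)|\leq N|s|+O(1).
\end{equation}

\emph{Both $s_i$ are positive.} Suppose first that $s_1=s_2=0$. Then $J=O(1)$, while $\bar sk=\frac{338}{5\mu}$. For small $\mu$, \eqref{eq:first} gives $t_1=t_2=0$, which contradicts Lemma \ref{lem:difference}(1). Thus some $s_i$ is positive, and \eqref{eq:second} is nonnegative for that $i$. By \eqref{eq:Jbound}, $M\bar s\leq N\bar s+O(1)$, so $\bar s=O(1)$ by \eqref{eq:constants}. Since $\Lambda\to\infty$, both $s_i$ are positive for small $\mu$.

\emph{The strands almost cross.} Now \eqref{eq:second} is nonnegative for both $i$, so
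\[
M\bar s+|G\cdot J(3)|\leq\mu+k.
\]
Hence $s$, $\bar s$, and $G\cdot J(3)$ are $O(\mu)$. As $\mu\to0$, the pairs $(t,J)$ stay bounded, and any limit satisfies the hypotheses of Lemma \ref{lem:difference}(2). After transposing, we conclude that $(t,J)\to(1,J^*)$ and $\bar t\to0$, uniformly over all solutions. Thus, for small $\mu$, every solution satisfies, up to transposition,
\begin{equation}\label{eq:cell}
b_0>0>b_1,\qquad F\cdot y_1(1)>c>F\cdot y_2(1),\qquad G\cdot y_i(3)\geq c'.
\end{equation}

\emph{Comparison of actions.} On pairs satisfying \eqref{eq:cell}, the action agrees with the quadratic functional
\[
\int_0^4(|m'|^2+|J'|^2)-2(F\cdot y_1(1)-c)-2\Lambda\sum_i(G\cdot y_i(3)-c')+2\kappa_0b_0-2\kappa_1b_1.
\]
This functional is strictly convex on the space of pairs with $m\perp n_j$ and $J\in\R n_j$ at end $j$, and $y^*$ is a critical point. Hence $y^*$ is its unique minimizer.
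\end{proof}

We fix such a $\mu$ for the rest of the paper.

\subsection{Smoothing the potential}
For $0<\eta<\frac14$, let $\varphi_\eta\geq0$ be a smooth function of integral one supported in $[-\eta,\eta]$. Let $H_\eta$ be a smooth convex function with $H_\eta(s)=s_+$ for $|s|\geq\eta$. Set
\begin{equation}\label{eq:V}
V(x,y)=-2\varphi_\eta(x-1)H_\eta(F\cdot y-c)-2\Lambda\varphi_\eta(x-3)H_\eta(G\cdot y-c').
\end{equation}
This potential is smooth and \emph{concave} in $y$.

We also consider the \emph{linear problem}, which is obtained by freezing the inequalities \eqref{eq:cell}. It consists of (E1), the conditions $a_0=\kappa_0$ and $a_1=-\kappa_1$, and \eqref{eq:ode} with $H_\eta'$ replaced by the constants $(t_1,t_2,s_1,s_2)=(1,0,1,1)$. By \eqref{eq:poincare}, it has a unique solution for small $\ell$. We denote this solution by $y^p$, and its half-difference by $J^p$.

\begin{proposition}\label{prop:model}
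There is $p_0>0$ such that the following hold whenever $|p|\leq p_0$, $\theta$ is sufficiently close to $\theta_*$, and $\ell,\eta>0$ are sufficiently small.
\begin{enumerate}
\item The pair $y^p$ is a solution for the potential \eqref{eq:V}, with $b_0>0>b_1$. The arguments of $H_\eta$ along $y^p$ have absolute value greater than $\eta$ on the supports of the corresponding factors $\varphi_\eta$.
\item Every solution has $b_0b_1\neq0$. Every solution other than $y^p$ and its transpose has action greater than $\cA(y^p)$.
\item If $V$ is replaced by $0$, there is no solution. If in addition $\kappa_0$ and $\kappa_1$ are replaced by $0$, the only solution is $y=0$.
\item We have $J^p_u>0$ on $[0,\frac52]$, $(J^p_u)'<0$ on $[\frac52,\frac72]$, and both $J^p_u<0$ and $J^p\cdot n_1<0$ on $[\frac72,4]$.
\item For $p=\pm p_0$, the function $5J^p_u-J^p_v$ has the sign of $-p$ on $[\frac52,\frac72]$.
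\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\theta,\ell,\eta,p)\to(\theta_*,0,0,0)$. Then $y^p\to y^*$ uniformly. Also $J^p\to J^*$ in $C^1([2,4])$, since $(J^p)''=-\ell^2J^p$ there. This gives (4), and together with \eqref{eq:strict} it gives (1). It also shows that a solution which is uniformly close enough to $y^*$ solves the linear problem, and so equals $y^p$.

Consider any sequence of solutions with these converging parameters. The quantity $\int\sup_y|\nabla_yV|\,dx$ is uniformly bounded. Multiplying \eqref{eq:ode} by $y_i$ and using \eqref{eq:poincare}, we bound the solutions in $H^1$, and then in $C^1$ by \eqref{eq:ode}. A subsequence converges uniformly, and in $C^1$ away from $x=1,3$, to a solution $y$ of the ideal problem. The actions also converge. By Proposition \ref{prop:ideal}, $y$ has $b_0b_1\neq0$. If $y$ is $y^*$ or its transpose, then the solutions are eventually $y^p$ or its transpose. Otherwise $\cA(y)>\cA(y^*)=\lim\cA(y^p)$. This proves (2).

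The same compactness argument and Lemma \ref{lem:difference}(1) prove the first claim in (3). For the second, integration by parts gives $\sum_i\int|y_i'|^2=\ell^2\sum_i\int|y_i|^2$, so $y=0$ by \eqref{eq:poincare}.

Thus (1)--(4) hold in a neighborhood of $(\theta_*,0,0,0)$, and we choose $p_0$ accordingly. For $(\theta,\ell,\eta)=(\theta_*,0,0)$, we apply \eqref{eq:linear} with $t=1$, $a=3+p$, and $D=-52$. This shows that $J^p$ has slope $(-2+p,-10-\frac p5)$ on $[1,4]$, so
\[
5J^p_u(x)-J^p_v(x)=\tfrac{26}{5}\,p\,(x-4).
\]
By continuity, (5) holds when $(\theta,\ell,\eta)$ is close to $(\theta_*,0,0)$.
\end{proof}

\section{Construction of the metrics}\label{sec:metrics}

In this section, we construct a family $g_{\lambda,p}$ of positively curved metrics on $S^3$.

\subsection{The orbifold}
We choose an even integer $q$ and an integer $\nu$ with $1<\nu<q/2$ and $\nu^2\equiv1\pmod q$, such that
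\[
\theta=\frac{\pi\nu}q,\qquad\ell=\frac\pi{4q}
\]
are admissible in Proposition \ref{prop:model}. To do so, take a reduced fraction $A/B$ close to $\theta_*/\pi$ with $B$ even, take a large $j$ with $Aj+2\equiv0\pmod B$, and set $q=Bj$ and $\nu=Aj+1$. We also fix an admissible $\eta$. From now on, implicit constants may depend on these choices, but not on $\lambda$ or $p$.

Let $\mathbb S\subset\C^2$ be the sphere of radius $1/\ell$. Let $\Gamma$ be the dihedral group generated by
\[
\rho(z_1,z_2)=(e^{2\pi i/q}z_1,\,e^{2\pi i\nu/q}z_2),\qquad\iota(z_1,z_2)=(\bar z_1,\bar z_2),
\]
and let $O=\mathbb S/\Gamma$. The nontrivial powers of $\rho$ have no fixed points. The involution $\rho^j\iota$ is the rotation by $\pi$ about the \emph{axis}
\[
A_j=\mathbb S\cap\big(e^{\pi ij/q}\R\oplus e^{\pi ij\nu/q}\R\big).
\]
The even and odd axes project to two circles $\Sigma_0$ and $\Sigma_1$, whose union $\Sigma$ is the singular set of $O$. The stabilizer of $A_j$ is generated by $\rho^j\iota$ and $\rho^{q/2}=-\mathrm{Id}$. Hence, with
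\[
S(r)=\ell^{-1}\sin\ell r,\qquad C(r)=\cos\ell r,
\]
the metric on a tube around $\Sigma_j$ is
\[
dr^2+S(r)^2d\alpha^2+C(r)^2d\tau^2,\qquad\alpha\in\R/\pi\Z,\quad\tau\in\R/4q\Z.
\]

The circles $\{z_2=0\}$ and $\{z_1=0\}$ project to disjoint segments $T$ and $T'$ of length $4$ from $\Sigma_0$ to $\Sigma_1$, which we call the \emph{tunnels}. Since $\nu^2\equiv1$ and $\nu$ is odd, the map $(z_1,z_2)\mapsto(z_2,z_1)$ induces an isometry of $O$ that exchanges the tunnels and preserves each $\Sigma_j$. Near $T$ we use the coordinates
\begin{equation}\label{eq:fermi}
(x,y)\longmapsto\Big(\ell^{-1}\sqrt{1-\ell^2|y|^2}\,e^{i\ell x},\ iy\Big),\qquad0\leq x\leq4,\quad y\in\R^2=\C.
\end{equation}
In these coordinates, $A_0=\{x=0,\ y\perp n_0\}$ and $A_1=\{x=4,\ y\perp n_1\}$.

\begin{lemma}\label{lem:orbifold}\leavevmode
\begin{enumerate}
\item A closed geodesic of $O\setminus\Sigma$ has length greater than $8$.
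\item A geodesic arc with interior in $O\setminus\Sigma$ and endpoints on $\Sigma$ has length at least $4$, with equality only for the tunnels. If its endpoints coincide, it has length greater than $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inner product of a unit vector in the span of $A_j$ with one in the span of $A_{j+j'}$ is at most
\[
\max\big\{|\cos(\pi j'/q)|,\ |\cos(\pi j'\nu/q)|\big\}.
\]
So distinct axes are at distance at least $4$. Since $\nu\not\equiv\pm1$, equality is attained only along the circles $\{z_1z_2=0\}$. Similarly, a nontrivial power of $\rho$ moves each point by at least $8$, with equality only on these circles.

A closed geodesic in (1) of length at most $8$ lifts to a great circle which an element of $\Gamma$ rotates through a positive angle of at most $2\pi/q$. This element is not an involution, so it is a power of $\rho$. Then the great circle lies in $\{z_1z_2=0\}$ and meets the axes, a contradiction.

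An arc in (2) lifts to an arc between two axes. If these axes coincide, its length is at least $\pi/\ell>8$. This proves the first claim. If the endpoints agree in $O$, then their lifts differ by a power of $\rho$. So the length is at least $8$, and equality would place a point of $\Sigma$ at the midpoint.
\end{proof}

In particular, the tubes of radius $1$ around $\Sigma_0$ and $\Sigma_1$ are embedded and disjoint.

\subsection{The perturbation}
Let $\lambda>0$ be small, let $|p|\leq p_0$, and set
\[
\Theta_j=\pi+2\lambda\kappa_j.
\]
Fix a smooth cutoff $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Choose smooth nondecreasing functions $h=h_j$ with
\[
h=\frac{\Theta_j}{2\pi}\ \text{ near }r=0,\qquad h=1\ \text{ for }r\geq\lambda^2,\qquad\frac{rh'}{h}\leq\frac12.
\]
We define $g_{\lambda,p}$ by making two changes to the metric of $O$, with disjoint supports.
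\begin{itemize}
\item On the tube $\{r\leq\frac12\}$ around $\Sigma_j$, we use the metric
\begin{equation}\label{eq:tube}
h(r)^2dr^2+\Big(1+\frac{2\lambda\kappa_j}\pi\chi(r)\Big)^2S(r)^2d\alpha^2+C(r)^2d\tau^2.
\end{equation}
\item Near $T$, but not near $T'$, we add the tensor
\[
2f\,dx^2,\qquad f(x,y)=\lambda^2\chi(|y|)\,V(x,y/\lambda).
\]
\end{itemize}
Near $r=0$, the metric \eqref{eq:tube} is $h(0)^2\big(dr^2+S^2d(2\alpha)^2\big)+C^2d\tau^2$. Hence $g_{\lambda,p}$ is a smooth metric on the closed manifold underlying $O$. As $\lambda\to0$, these metrics are uniformly bi-Lipschitz to the metric of $O$, and they converge to it in $C^1_{\mathrm{loc}}(O\setminus\Sigma)$.

\begin{lemma}\label{lem:positive}
For $\lambda$ sufficiently small, $g_{\lambda,p}$ has positive sectional curvature, and the underlying manifold is diffeomorphic to $S^3$.
\end{lemma}

\begin{proof}
For $r\leq\frac14$, by (C1), the curvature operator of \eqref{eq:tube} has eigenvalues
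\[
\frac1{h^2}\Big(\ell^2+\frac{Ch'}{Sh}\Big),\qquad\frac{\ell^2}{h^2}\Big(1-\frac{Sh'}{Ch}\Big),\qquad\frac{\ell^2}{h^2},
\]
which are all positive. For $\frac14\leq r\leq\frac12$, the metric is $O(\lambda)$-close in $C^2$ to a metric of curvature $\ell^2$.

The function $V$ and its $x$-derivatives grow at most linearly in $y$ and have bounded $y$-derivatives. Hence $f$, $df$, $f_{xx}$, and $f_{xy}$ are $O(\lambda)$, and
\[
f_{yy}=\chi\,V_{yy}+O(\lambda).
\]
For unit vectors $X$ and $X'$, adding $2f\,dx^2$ changes $R(X,X',X',X)$ by
\[
-D^2f(W,W)+O(\lambda),\qquad W=dx(X)X'-dx(X')X.
\]
Since $dx(W)=0$ and $V$ is concave in $y$, this change is at least $-O(\lambda)$. So the curvature remains positive.

Finally, $\Gamma$ is generated by the involutions $\iota$ and $\rho\iota$. The manifold is therefore simply connected by Theorem \ref{thm:armstrong}, and it is diffeomorphic to $S^3$ by Theorem \ref{thm:hamilton}.
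\end{proof}

\section{Short closed geodesics}\label{sec:short}

In this section, we prove Theorem \ref{thm:main} for $n=3$. We first show that short closed geodesics converge to a tunnel, and then that their blow-ups solve the model problem.

\subsection{Passage near the singular set}
On $\{r\leq\frac14\}$, we use the angle $\vartheta=\Theta_j\alpha/\pi\in\R/\Theta_j\Z$, so that the metric is $h^2dr^2+S^2d\vartheta^2+C^2d\tau^2$. Along a geodesic, the momenta $L=S^2\dot\vartheta$ and $P=C^2\dot\tau$ are constant, and
\begin{equation}\label{eq:clairaut}
h^2\dot r^2=1-\frac{L^2}{S^2}-\frac{P^2}{C^2}.
\end{equation}
Where $h=1$, the metric is locally that of $\mathbb S$, and geodesics are arcs of great circles.

\begin{lemma}\label{lem:passage}
Let $\gamma$ be a geodesic that enters $\{r\leq r_0\}$ transversally, where $r_0\leq\frac14$. Let $\bar\gamma$ be the arc of a great circle with the same momenta that goes from $r=r_0$ to its least radius $r_-$ and back. Then $r$ decreases along $\gamma$ to $r_-$ and then increases to $r_0$. This passage has the following properties.
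\begin{enumerate}
\item Its length is at most that of $\bar\gamma$. If $r_-\geq\lambda^2$, it is locally isometric to $\bar\gamma$.
\item If $|P|\leq\frac12$, its change in $\tau$ differs from that of $\bar\gamma$ by $O(\lambda^2)$.
\item If $L\neq0$, then $\vartheta$ is monotone, and its total variation $\psi$ satisfies $\bar\psi/3\leq\psi\leq\bar\psi<\pi$, where $\bar\psi$ is the total variation along $\bar\gamma$. If $L=0$, then $\vartheta$ changes by $\Theta_j/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:clairaut} does not involve $h$. So the length and the changes in $\tau$ and $\vartheta$ are given by the same integrals in $r$ as for $\bar\gamma$, with an extra factor $h\in[\frac13,1]$. This factor equals $1$ for $r\geq\lambda^2$. If $|P|\leq\frac12$, then $\bar\gamma$ spends time $O(\lambda^2)$ in $\{r\leq\lambda^2\}$. If $L=0$, then $\gamma$ passes straight through $r=0$.
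\end{proof}

In the next two lemmas, we consider sequences $\lambda\to0$ and $p\to p_\infty$, together with closed geodesics $\gamma_\lambda$ of $g_{\lambda,p}$ satisfying
\begin{equation}\label{eq:short}
\length(\gamma_\lambda)\leq8+o(1).
\end{equation}
We pass to subsequences without relabeling.

\begin{lemma}\label{lem:limit}
A subsequence of $\gamma_\lambda$ converges to a tunnel traversed once in each direction. The convergence is uniform, and it is $C^1$ away from $\Sigma$.
\end{lemma}

\begin{proof}
Regard $\gamma_\lambda$ as periodic maps on $\R$. By Arzel\`a--Ascoli, they converge to a Lipschitz curve $\gamma$ in $O$, which is constant or has a period at most $8$. Away from $\Sigma$, the convergence is $C^1$ and $\gamma$ is a unit speed geodesic. By Lemma \ref{lem:orbifold}(1), $\gamma$ meets $\Sigma$.

Suppose that $\gamma$ lies in $\Sigma_j$, so that $\gamma_\lambda$ lies in $\{r<\frac14\}$. If $P\neq0$, then $\tau$ is monotone. So $\gamma_\lambda$ winds around $\Sigma_j$ and has length at least $4qC(\frac14)$, contradicting \eqref{eq:short}. If $P=0$, then at a maximum of $r$ the geodesic equation gives $h^2\ddot r=SC\dot\vartheta^2>0$, which is also impossible.

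Hence $\gamma$ contains an arc as in Lemma \ref{lem:orbifold}(2). Such an arc meets $\Sigma$ transversally. By Lemma \ref{lem:passage}(1), the corresponding passage of $\gamma_\lambda$ through $\{r\leq r_0\}$ takes time $O(r_0)$ for every small $r_0$, so $\gamma$ leaves $\Sigma$ immediately. Thus $\gamma$ is a concatenation of such arcs. By Lemma \ref{lem:orbifold}(2), each period consists of exactly two arcs, and both are tunnels. Since $T\cap T'=\emptyset$, they are the same tunnel.
\end{proof}

\subsection{Blow-up}
We fix $r_0=\frac18$ and work near $T$. The same discussion applies to $T'$, with $V=0$.

Normalize $\alpha$ and $\tau$ to vanish along the tunnel. Near the part of the tunnel with $r_0/2\leq r\leq\frac12$, we modify the chart \eqref{eq:fermi} by using $(1+2\lambda\kappa_j\chi(r)/\pi)\alpha$ in place of $\alpha$. In the modified chart, $g_{\lambda,p}$ is exactly the metric of $\mathbb S$ for $r\leq\frac14$. The remaining error from \eqref{eq:tube} consists of multiples of $\lambda\alpha\,d\alpha\,dr$ and $\lambda^2\alpha^2dr^2$. Hence, if $\eps\geq\lambda$ is small and $|Y|+|Y'|=O(\eps)$, the length element of the graph $x\mapsto(x,Y(x))$ is
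\begin{equation}\label{eq:element}
\Big(1+\tfrac12|Y'|^2-\tfrac12\ell^2|Y|^2+\lambda^2V(x,Y/\lambda)+O(\eps^3)\Big)dx.
\end{equation}
If the graph is a geodesic, then
\begin{equation}\label{eq:graph}
Y''=-\ell^2Y+\lambda\nabla_yV(x,Y/\lambda)+O(\eps^2).
\end{equation}

By Lemmas \ref{lem:passage} and \ref{lem:limit}, $\gamma_\lambda$ consists of two passages through $\{r\leq r_0\}$ and two graphs $Y_1$ and $Y_2$, which we call its \emph{strands}. Near their ends, the strands are arcs of great circles. We continue these great circles in the chart \eqref{eq:fermi} of $\mathbb S$, so that $Y_1$ and $Y_2$ are defined and satisfy \eqref{eq:graph} on $[0,4]$.

\begin{lemma}\label{lem:blowup}
The limit tunnel is $T$, and a subsequence of $\lambda^{-1}(Y_1,Y_2)$ converges in $C^1$ to a solution $y$ of the model problem with potential \eqref{eq:V} and parameter $p_\infty$. Moreover,
\begin{equation}\label{eq:length}
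\length(\gamma_\lambda)=8+\lambda^2\cA(y)+o(\lambda^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps=\max\{\lambda,\|Y_1\|_{C^1},\|Y_2\|_{C^1}\}$, so that $\eps\to0$.

\emph{End conditions.} We treat end $0$; the other end is the same after reversing $x$. Write $Y_i=(u_i,v_i)$ and $w=S(r_0)/C(r_0)$. In this step, all relations hold up to errors $O(\eps^2)$.

Near $x=0$, we have $Y_i=C(x)Y_i(0)+S(x)Y_i'(0)$. For $x>0$ bounded away from zero, the tube coordinates are $r=x$, $\vartheta=u/S(x)$, and $\tau=v/C(x)$. Hence the $i$-th strand, oriented by increasing $x$, has momenta $L=-u_i(0)$ and $P=v_i'(0)$, and it crosses $\{r=r_0\}$ at
\begin{equation}\label{eq:crossing}
\vartheta_i=u_i(0)/w+u_i'(0),\qquad\tau_i=v_i(0)+w\,v_i'(0).
\end{equation}
Orient $\gamma_\lambda$ to enter the tube along $Y_1$ and to leave along $Y_2$. Conservation of the momenta gives
\[
u_1(0)+u_2(0)=0,\qquad v_1'(0)+v_2'(0)=0.
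\]
Put $b=u_1(0)$ and $a=\frac12(u_1'(0)-u_2'(0))$. The comparison arc $\bar\gamma$ is the continuation of $Y_1$ to $x=-r_0$. It has $r_-=|b|$, it sweeps the angle $\bar\psi=\pi-2|b|/w$, and it ends at $\tau=v_1(0)-w\,v_1'(0)$. By Lemma \ref{lem:passage}(2) and \eqref{eq:crossing},
\[
v_1(0)=v_2(0).
\]

Since $\vartheta_1$ and $\vartheta_2$ are small, Lemma \ref{lem:passage}(3) shows that $L\neq0$ and that the passage winds around once. Let $\sigma=\pm1$ be the direction of winding, so that $\sigma b=|b|$. Then
\begin{equation}\label{eq:swept}
\psi=\Theta_0-\sigma(\vartheta_1-\vartheta_2)=\pi+2\lambda\kappa_0-2|b|/w-2\sigma a.
\end{equation}
The inequality $\psi\leq\bar\psi$ now gives
\begin{equation}\label{eq:E2}
\sigma a\geq\lambda\kappa_0,\qquad\text{with equality if }r_-\geq\lambda^2.
\end{equation}

\emph{Convergence.} By \eqref{eq:graph}, the pairs $\eps^{-1}(Y_1,Y_2)$ are bounded in $C^2$, so they subconverge in $C^1$. The limit satisfies (E1). If $b/\eps$ has a nonzero limit, then $r_-\geq\lambda^2$ and $\sigma=\sgn b$ eventually. Thus \eqref{eq:E2} gives (E2), with $\kappa_j$ multiplied by $\lim\lambda/\eps$.

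If $\lambda/\eps\to0$, the limit is a nonzero solution with $V=0$ and $\kappa_0=\kappa_1=0$, contradicting Proposition \ref{prop:model}(3). Hence $\eps=O(\lambda)$, and $\lambda^{-1}(Y_1,Y_2)$ subconverges to a solution $y$. Again by Proposition \ref{prop:model}(3), the tunnel cannot be $T'$.

\emph{Length.} By Proposition \ref{prop:model}(2), $b_0b_1\neq0$. So both passages avoid $\{r\leq\lambda^2\}$ and develop to arcs of great circles. At end $0$, the developed arc consists of three pieces:
\begin{itemize}
\item the continuation of $Y_1$, up to $\vartheta=\sigma\pi/2$;
\item an arc from $\vartheta=\sigma\pi/2$ to $\vartheta=\sigma(\Theta_0-\pi/2)$, counted negatively if $\Theta_0<\pi$;
\item the continuation of $Y_2$, rotated about the axis by $\sigma\Theta_0$.
\end{itemize}
On the middle piece, the length element is $S^2|d\vartheta|/|L|=(\lambda|b_0|+o(\lambda))|d\vartheta|$. It therefore contributes $2\lambda^2\kappa_0|b_0|+o(\lambda^2)$. Adding the analogous term at end $1$ and integrating \eqref{eq:element} over both strands, we obtain \eqref{eq:length}.
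\end{proof}

\subsection{The shortest closed geodesic}

\begin{proposition}\label{prop:shortest}
For all sufficiently small $\lambda$ and all $|p|\leq p_0$, the metric $g_{\lambda,p}$ has a unique shortest closed geodesic $\gamma_{\lambda,p}$. Its strands depend continuously on $p$ in $C^1$, and $\lambda^{-1}(Y_1,Y_2)\to y^p$ in $C^1$ as $\lambda\to0$, uniformly in $p$.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $\xi=(Y_1(2),Y_1'(2))\in\R^4$ be initial data for a geodesic, and let $\xi^p$ be the corresponding data of $y^p$. Suppose $\xi/\lambda$ is close to $\xi^p$. By Proposition \ref{prop:model}(1), during one circuit of the tunnel the geodesic avoids $\{r\leq\lambda^2\}$. Moreover, on each strand it only meets points where $H_\eta$ agrees with a prescribed one of its two affine branches.

The return map $\mathcal P_{\lambda,p}$ is therefore computed by two rules. Along each strand, we use the prescribed affine branches, for which $f$ is a polynomial in $\lambda$ and $y$ with coefficients smooth in $x$. At end $j$, we rotate the incoming great circle about the axis by $\Theta_j$, in a prescribed direction. These rules define a map which is smooth in $(\lambda,p,\xi)$ near $\lambda=0$ and $\xi=0$, and $\mathcal P_{0,p}(0)=0$. Consequently,
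\[
\xi\longmapsto\lambda^{-1}\mathcal P_{\lambda,p}(\lambda\xi)
\]
extends smoothly to $\lambda=0$.

By \eqref{eq:graph} and the computation of the end conditions in Lemma \ref{lem:blowup}, the map at $\lambda=0$ is the affine return map of the linear problem. It has the unique fixed point $\xi^p$, so $1$ is not an eigenvalue of its linear part. The implicit function theorem gives a fixed point for all small $\lambda$ and $|p|\leq p_0$. It depends smoothly on $(\lambda,p)$, and it is unique in a neighborhood of $\xi^p$ of uniform size. Let $\gamma_{\lambda,p}$ be the corresponding closed geodesic.

\emph{Minimality.} Suppose that along a sequence $\lambda\to0$, $p\to p_\infty$, there are other closed geodesics $\gamma_\lambda$ with $\length(\gamma_\lambda)\leq\length(\gamma_{\lambda,p})$. These satisfy \eqref{eq:short}. Applying Lemma \ref{lem:blowup} to both sequences, we see that $\gamma_\lambda$ blows up to a solution $y$ with $\cA(y)\leq\cA(y^{p_\infty})$. By Proposition \ref{prop:model}(2), $y=y^{p_\infty}$ after relabeling the strands. The uniqueness of the fixed point then gives $\gamma_\lambda=\gamma_{\lambda,p}$ up to parametrization, a contradiction.
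\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=3$]
Fix $\lambda$ small, and let $\tilde J^p=(Y_1-Y_2)/(2\lambda)$ for the strands of $\gamma_{\lambda,p}$. By Proposition \ref{prop:shortest}, $\tilde J^p$ satisfies the strict inequalities in Proposition \ref{prop:model}(4) and (5).

Hence $\tilde J^p_u$ has a unique zero $x(p)$. This zero lies in $(\frac52,\frac72)$ and depends continuously on $p$. The continuous function $p\mapsto\tilde J^p_v(x(p))$ has opposite signs at $p=\pm p_0$, so it vanishes at some $p$. For this $p$, the two strands meet at $x(p)$ and nowhere else. Their tangent lines there are distinct, since $(\tilde J^p_u)'<0$.

It remains to check the two passages. At each end, the component of $\tilde J^p$ along $n_j$ has the sign of $b_j$ where the strands cross $\{r=r_0\}$. So the first equality in \eqref{eq:swept}, which is exact, gives $\psi<\Theta_j$. Since $\vartheta$ is monotone, each passage is embedded, and it is disjoint from the rest of the geodesic.

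Thus the unique shortest closed geodesic of $g_{\lambda,p}$ is a figure eight. By Lemma \ref{lem:positive}, $g_{\lambda,p}$ is a positively curved metric on $S^3$.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

In this section, we prove Theorem \ref{thm:extension}. We take an iterated suspension of a small copy of $(S^3,\hat g)$, and we smooth its singular set by slowly deforming $\hat g$ to the round metric. Slow deformations of this kind are familiar from Perelman's construction for positive Ricci curvature \cite{Perelman}.

\begin{proof}[Proof of Theorem \ref{thm:extension}]
\emph{The metric.} By Theorem \ref{thm:hamilton}, after pulling back $\hat g$ by a diffeomorphism, there is a smooth path $\hat g_\tau$ of positively curved metrics such that $\hat g_\tau=\hat g$ for $\tau\geq0$ and $\hat g_\tau$ is the standard unit metric for $\tau\leq-1$. Their curvature operators are bounded below by some $c_0>0$.

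Fix a small $\delta>0$, and set $\tau(s)=\delta\log(8s)$ and $I=[\frac18e^{-1/\delta},\frac18]$. For small $\eps$, choose a smooth nondecreasing function $\phi$ on $[0,\frac\pi2]$ with
\[
\phi=1\ \text{ for }s\geq\tfrac14,\qquad\phi=\eps\ \text{ near }0,\qquad\frac{s\phi'}\phi\leq\frac12,\ \text{ with equality on }I.
\]
We take $\phi$ to be independent of $\eps$ on and to the right of $I$. Writing $S^n$ as the join of $S^{n-4}$ and $S^3$, we define
\[
g=\phi(s)^2ds^2+\eps^2\sin^2s\ \hat g_{\tau(s)}+\cos^2s\ g_{S^{n-4}},\qquad0\leq s\leq\tfrac\pi2.
\]
This metric is smooth at both ends. The submanifold $\{s=\frac\pi2\}$ is isometric to $(S^3,\eps^2\hat g)$. It is totally geodesic, being the fixed set of the antipodal map of $S^{n-4}$.

\emph{Curvature.} Let $dr=\phi\,ds$, and put $f=\eps\sin s$, $\psi=\cos s$, and $H=f_r/f=\cot s/\phi$. We first consider $g_B=dr^2+f^2\hat g_\tau$. We have
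\[
-\frac{f_{rr}}f=\frac1{\phi^2}\Big(1+\frac{\phi'}\phi\cot s\Big)>0.
\]
Off $I$, the metric $\hat g_\tau$ is locally constant in $s$. The curvature operator of $g_B$ then has blocks $-f_{rr}/f$ and $f^{-2}(\mathcal R^{\hat g_\tau}-f_r^2)$. The latter is positive to the right of $I$ for small $\eps$, and it is positive to the left of $I$ because $f_r=\eps\cos s/\phi<1$.

On $I$, we have $-f_{rr}/f\geq H^2/2$, $\tau_r=O(\delta H)$, and $\tau_{rr}=O(\delta H^2)$, where the constants are independent of $\delta$ and $\eps$. The shape operator is $A=H\,\mathrm{Id}+O(\delta H)$. By (C2):
\begin{itemize}
\item the radial block is at least $H^2/2-O(\delta H^2)\geq H^2/4$ for small $\delta$;
\item the tangential block is at least $c_0f^{-2}-4H^2\geq c_0/(2f^2)$, once $\eps$ is small in terms of $\delta$;
\item the off-diagonal block is $O(\delta H/f)$.
\end{itemize}
Hence $g_B$ has positive curvature operator if we choose first $\delta$ and then $\eps$ small.

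Next, $\psi_r=-\sin s/\phi\in(-1,0)$ for $0<s<\frac\pi2$, because $\phi\geq2\sqrt s$ for $s\leq\frac14$. Moreover,
\[
-\frac{\psi_{rr}}\psi=\frac1{\phi^2}\Big(1-\frac{\phi'}\phi\tan s\Big)>0.
\]
Since $A$ is positive definite, $\Hess\psi$ is negative definite on $g_B$. By (C3), $g$ has positive curvature operator. All of these blocks have positive limits at $s=0$ and $s=\frac\pi2$.

\emph{Closed geodesics.} Let $w=\psi e:S^n\to\R^{n-3}$, where $e\in S^{n-4}$ is the position vector. Then $w$ is $1$-Lipschitz, and
\[
\Hess w=-Q\,w,\qquad Q=-\frac{\Hess_{g_B}\psi}\psi+(1-\psi_r^2)\,g_{S^{n-4}}.
\]
The form $Q$ is positive definite, and $Q=g$ for $s\geq\frac14$.

Let $\gamma$ be a closed geodesic of length at most $\eps L$. For each unit vector $e_0$, the function $w\cdot e_0$ vanishes somewhere on $\gamma$; otherwise it would be periodic and strictly concave or strictly convex. Hence $|w|\leq\eps L$ along $\gamma$. For small $\eps$, it follows that $\gamma$ lies in $\{s\geq\frac14\}$, so $(w\circ\gamma)''=-w\circ\gamma$. Since the period of $\gamma$ is less than $2\pi$, we conclude that $w\circ\gamma=0$. That is, $\gamma$ lies in $\{s=\frac\pi2\}$.
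\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\geq4$]
Apply Theorem \ref{thm:extension} to the metric $\hat g$ constructed in \S\ref{sec:short}, with $L$ the length of its shortest closed geodesic. The closed geodesics of length at most $\eps L$ in $S^n$ are exactly those of $(S^3,\eps^2\hat g)$. There is only one of them, and it is a figure eight.
\end{proof}

\end{document}
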